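\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{enumerate}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}
\newcommand{\scalar}[1]{\langle#1\rangle}
\newcommand{\I}{\mathbf 1}
\newcommand{\id}{\mathrm{id}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Nash Inequalities and Subordination]{\bfseries Nash Inequalities and
Subordination:\\ Optimal Constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a symmetric generator $A$ satisfy a Nash-type inequality with rate $B$, and
let $f$ be a Bernstein function. For each $\eps\in(0,1)$ we find the largest
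function $f_\eps$ such that $f(A)$ always has the rate $f_\eps(B(\eps x))$. This
sharpens theorems of Schilling and Wang and of Gentil and Maheux, and it answers a
question of Bendikov and Maheux. We also treat non-symmetric semigroups. In
particular, $A^\alpha$ has the rate $B(\alpha x)^\alpha$ in the symmetric case and
$B(\alpha^2x)^\alpha$ in general, and both $\alpha$ and $\alpha^2$ are best
possible.
\end{abstract}

\maketitle

\section{Introduction}\label{section1}

This note determines the constants that are lost when a Nash-type inequality is
passed from a semigroup to a subordinate semigroup.

We first fix the notation; for the facts on subordination used here see
\cite[Chapters 3, 6 and 13]{SSV}. Let $(X,m)$ be a $\sigma$-finite measure space.
We denote by $\|\cdot\|_p$ the norm of the real or complex space $L^p=L^p(X,m)$ and
by $\scalar{\cdot,\cdot}$ the scalar product of $L^2$. \emph{Throughout,
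$T_t=e^{-tA}$ is a strongly continuous contraction semigroup on $L^2$ which is
$L^1$-contractive}, that is, $\|T_tu\|_1\le\|u\|_1$ for $u\in L^1\cap L^2$.

A \emph{Bernstein function} has the form
$$
  f(\lambda)=a+b\lambda+\int_{(0,\infty)}(1-e^{-s\lambda})\,\nu(ds),
  \quad\lambda\ge0,
$$
with $a,b\ge0$ and $\int(1\wedge s)\,\nu(ds)<\infty$. It determines
sub-probability measures $\mu_t$ with Laplace transform $e^{-tf}$, and thus the
subordinate semigroup $T^f_t=\int T_s\,\mu_t(ds)=e^{-tf(A)}$. The domain of $f(A)$
contains $D(A)$, and by Phillips' formula
\begin{equation}\label{phillips}
  f(A)u=au+bAu+\int_{(0,\infty)}(u-T_su)\,\nu(ds),\quad u\in D(A).
\end{equation}
One calls $f$ \emph{complete} if $\nu$ has a completely monotone density; examples
are $\lambda^\alpha$, $0<\alpha\le1$, and $\log(1+\lambda)$. Write this density as
$\int_{(0,\infty)}t^{-2}e^{-s/t}\,\sigma(dt)$ and set $\sigma(\{0\})=b$. Then
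$\int(1+t)^{-1}\sigma(dt)<\infty$, and Fubini's theorem gives, for $u\in D(A)$,
\begin{equation}\label{complete}
  f(\lambda)=a+\int_{[0,\infty)}\frac{\lambda\,\sigma(dt)}{1+t\lambda},\qquad
  f(A)u=au+\int_{[0,\infty)}A(1+tA)^{-1}u\,\sigma(dt).
\end{equation}

Our hypothesis is the Nash-type inequality
\begin{equation}\label{nash}
  \|u\|_2^2\,B(\|u\|_2^2)\le\Re\scalar{Au,u},\quad u\in D(A),\ \|u\|_1=1,
\end{equation}
where the \emph{rate} $B:(0,\infty)\to[0,\infty)$ is non-decreasing. Bendikov and
Maheux \cite{BM} obtained a rate $c_1B(c_2x)^\alpha$ for the powers $A^\alpha$ of
a symmetric generator. Their Theorem 1.3 is stated with $c_1=c_2=1$, but the proof
gives smaller constants, as noted in \cite[Remark 2]{SW}. They asked
\cite[Section 1]{BM} for which Bernstein functions $f(A)$ has the rate $f\circ B$.
Schilling and Wang \cite[Theorems 1 and 3]{SW} proved that, for every Bernstein
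function, $f(A)$ has the rate
\begin{equation}\label{sw}
  \tfrac12f\big(B(x/2)\big)\quad\text{in the symmetric case,}\qquad
  \tfrac14f\big(2B(x/2)\big)\quad\text{in general.}
\end{equation}
For symmetric semigroups and $\eps\in(0,1)$ one also has the rates
\begin{equation}\label{gm}
  (1-\eps)f\Big(\frac{\eps B(\eps x)}{1-\eps}\Big)\qquad\text{and}\qquad
  (1-\eps)f\big(B(\eps x)\big).
\end{equation}
The first is from \cite[Remark 8]{SW}. The second was obtained, under some
regularity assumptions, by Gentil and Maheux \cite[Theorem 1.2]{GM}. Recent uses
of such estimates can be found in \cite{AR,PRT}.

The optimal estimate of this kind is expressed by the function
\begin{equation}\label{feps}
  f_\eps(\lambda):=\inf_{0\le q<1}
  \Big\{\eps q\,f(0)+(1-\eps q)\,f\Big(\frac\lambda{1-q}\Big)\Big\},
  \quad\lambda\ge0,\ 0<\eps<1.
\end{equation}

\begin{theorem}\label{th1}\textup{\bfseries (symmetric case)}
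Assume that the operators $T_t$ are symmetric and that \eqref{nash} holds. For
every Bernstein function $f$ and every $\eps\in(0,1)$,
\begin{equation}\label{th1-eq}
  \|u\|_2^2\,f_\eps\big(B(\eps\|u\|_2^2)\big)\le\scalar{f(A)u,u},
  \quad u\in D(f(A)),\ \|u\|_1=1.
\end{equation}
No value of $f_\eps$ can be increased. More precisely, let $x,\lambda>0$ and
$c>f_\eps(\lambda)$. Then there are a symmetric Markov semigroup on a two-point
space, satisfying \eqref{nash} with $B(\eps x)=\lambda$, and a function $u$ with
$\|u\|_1=1$, $\|u\|_2^2=x$ and $\scalar{f(A)u,u}<cx$.
\end{theorem}

We will see that $f_\eps(\lambda)\ge(1-\eps)f(\lambda/(1-\eps))$. Hence
\eqref{th1-eq} improves both rates in \eqref{gm}, and $\eps=1/2$ gives at least
$\frac12f(2B(x/2))$. Without symmetry we have the following counterpart.

\begin{theorem}\label{th2}\textup{\bfseries (non-symmetric case)}
Assume \eqref{nash} and let $\eps\in(0,1)$. Put $\theta=\eps$ if the adjoint
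semigroup $(T_t^*)_{t\ge0}$ is $L^1$-contractive too, and $\theta=\sqrt\eps$
otherwise. Let $u\in D(f(A))$ and $\|u\|_1=1$.
\begin{enumerate}[\upshape (i)]
\item For every Bernstein function $f$,
\begin{equation}\label{th2-i}
  (1-\theta)\,\|u\|_2^2\,f\Big(\frac{B(\eps\|u\|_2^2)}{1-\theta}\Big)
  \le\Re\scalar{f(A)u,u}.
\end{equation}
\item For every complete Bernstein function $f$,
\begin{equation}\label{th2-ii}
  \|u\|_2^2\,f_\theta\big(B(\eps\|u\|_2^2)\big)\le\Re\scalar{f(A)u,u}.
\end{equation}
\end{enumerate}
\end{theorem}

For $\eps=1/2$, part (i) improves both constants $\frac14$ and $2$ in \eqref{sw}.
The case $\theta=\eps$ covers all Markov semigroups with invariant measure $m$.
For these, (ii) is the optimal bound of Theorem \ref{th1}. Completeness cannot be
dropped from (ii), see Example \ref{example}.

We can now say exactly when $f\circ B$ is a rate for $f(A)$ after a dilation of
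the argument. For a non-constant Bernstein function let
$$
  \iota(f):=\inf_{\lambda>0}\frac{\lambda f'(\lambda)}{f(\lambda)-f(0)} .
$$
By concavity $0\le\iota(f)\le1$, and $\iota(f)=1$ only for affine $f$. For
$f(\lambda)=\lambda^\alpha$ we have $\iota(f)=\alpha$.

\begin{theorem}\label{th3}\textup{\bfseries (optimal dilation)}
Let $f$ be a non-constant Bernstein function and $0<\eps\le1$. Consider the
inequality
\begin{equation}\label{th3-eq}
  \|u\|_2^2\,f\big(B(\eps\|u\|_2^2)\big)\le\Re\scalar{f(A)u,u},
  \quad u\in D(f(A)),\ \|u\|_1=1.
\end{equation}
\begin{enumerate}[\upshape (i)]
\item It follows from \eqref{nash} for all symmetric semigroups and all $B$ if,
and only if, $\eps\le\iota(f)$.
\item Let $f$ be complete. Then it follows from \eqref{nash} for all semigroups
and all $B$ if, and only if, $\eps\le\iota(f)^2$.
\end{enumerate}
\end{theorem}

Taking $\eps=1$ answers the question of Bendikov and Maheux: only the affine
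functions have their property. In particular, the choice $c_1=c_2=1$ is false for
every $\alpha\in(0,1)$. One can keep $c_1=1$, however. The largest possible $c_2$
is then $\alpha$ with symmetry and $\alpha^2$ without it.

\begin{remark}
Two things are not determined here.

(i) Optimality refers to estimates that are valid for all $B$. For one fixed $B$
and $\iota(f)>0$, the best rate in the symmetric case lies between
$f(B(\iota(f)x))$ and $f(B(x))$; for the upper bound take a single point of mass
$1/x$ and $A=B(x)$. Theorem \ref{th1} identifies it for
$B=\lambda\I_{[y,\infty)}$ and $x>y$. For other $B$, an implicit bound using all
values of $B$, such as the function $g$ in the proof of \cite[Theorem 1]{SW}, may
be larger than \eqref{th1-eq}.

(ii) For $\theta=\sqrt\eps$ we prove optimality only in the sense of Theorem
\ref{th3}(ii). In the remaining range \eqref{th2-ii} is optimal up to the factor
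$1+\sqrt\eps$, by Theorem \ref{th1} and Lemma \ref{l-feps}(i).
\end{remark}

Section \ref{section2} contains the two estimates on which everything rests, one
for the semigroup and one for the resolvent. The theorems are proved in Section
\ref{section3}. In Section \ref{section4} we find all admissible constants for
fractional powers of symmetric generators, and we discuss super-Poincar\'e
inequalities and on-diagonal bounds.

\section{Preliminaries}\label{section2}

We start with the function $f_\eps$.

\begin{lemma}\label{l-feps}
Let $f$ be a Bernstein function and $\eps\in(0,1)$.
\begin{enumerate}[\upshape (i)]
\item $(1-\eps)f(\lambda/(1-\eps))\le f_\eps(\lambda)\le f(\lambda)$ and
$f_\eps\le(1+\sqrt\eps)f_{\sqrt\eps}$.
\item $f_\eps(\lambda)$ is continuous in $\eps\in(0,1)$ and in $\lambda>0$
separately.
\item If $f$ is not constant, then $f_\eps=f$ if, and only if, $\eps\le\iota(f)$.
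\end{enumerate}
\end{lemma}

\begin{proof}
(i) The choice $q=0$ gives $f_\eps\le f$. Since $f$ is concave and nonnegative,
$s\mapsto sf(\lambda/s)$ is non-decreasing. Thus
$$
  (1-\eps q)f\Big(\frac\lambda{1-q}\Big)
  \ge(1-\eps q)f\Big(\frac\lambda{1-\eps q}\Big)
  \ge(1-\eps)f\Big(\frac\lambda{1-\eps}\Big).
$$
The last claim follows from $1-\eps q\le(1+\sqrt\eps)(1-\sqrt\eps\,q)$.

(ii) As an infimum of concave functions, $f_\eps(\lambda)$ is concave in each
variable.

(iii) The expression in braces in \eqref{feps} has the derivative
$\lambda f'(\lambda)-\eps(f(\lambda)-f(0))$ at $q=0$. So $f_\eps=f$ forces
$\eps\le\iota(f)$. For the converse we may subtract a constant and assume
$f(0)=0$. If $\eps\le\iota(f)$, then $\lambda^{-\eps}f(\lambda)$ is
non-decreasing. As $1-\eps q\ge(1-q)^\eps$, we get
$(1-\eps q)f(\lambda/(1-q))\ge f(\lambda)$.
\end{proof}

For $t>0$ let $R_t=(1+tA)^{-1}$ and $A_t=AR_t=(\id-R_t)/t$, and put $A_0=A$.
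Being an average of the operators $T_s$, the resolvent $R_t$ is contractive in
both $L^2$ and $L^1$. For $v\in L^2$ and $w=R_tv$ we have $v=w+tAw$, whence
\begin{equation}\label{yosida}
  \Re\scalar{A_tv,v}=\Re\scalar{Aw,w}+t^{-1}\|v-w\|_2^2 .
\end{equation}

We use \eqref{nash} at one level at a time. Let us say that $A$ \emph{satisfies
$N(y,\lambda)$} if
$$
  \Re\scalar{Av,v}\ge\lambda\|v\|_2^2\quad\text{for all }v\in D(A)
  \text{ with }\|v\|_1\le1\text{ and }\|v\|_2^2\ge y .
$$
Applying \eqref{nash} to $v/\|v\|_1$ gives $N(y,B(y))$ for every $y>0$.

\begin{lemma}\label{l-level}
Let $A$ satisfy $N(y,\lambda)$ with $y,\lambda>0$, and let $y'>y$ and
$0<\lambda'<\lambda$.
\begin{enumerate}[\upshape (i)]
\item $\|T_tu\|_2^2\le\max\{y,\,e^{-2\lambda t}\|u\|_2^2\}$ for $t\ge0$ and
$u\in L^2$ with $\|u\|_1\le1$.
\item $A_\delta$ satisfies $N(y',\lambda')$ for all small $\delta>0$.
\item $A^*$ satisfies $N(y',\lambda)$.
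\end{enumerate}
\end{lemma}

\begin{proof}
(i) Approximating $u$ by $R_\delta u$, we may assume $u\in D(A)$. If
$\|T_tu\|_2^2>y$, the same is true at all times $s\le t$. Then
$\frac d{ds}\|T_su\|_2^2\le-2\lambda\|T_su\|_2^2$ on $[0,t]$.

(ii) Let $\|v\|_1\le1$, $\|v\|_2^2\ge y'$ and $w=R_\delta v$. If
$\|w\|_2^2\ge y$, then \eqref{yosida} yields
$$
  \Re\scalar{A_\delta v,v}\ge\lambda\|w\|_2^2+\delta^{-1}\|v-w\|_2^2
  \ge\frac\lambda{1+\delta\lambda}\,\|v\|_2^2 .
$$
Otherwise it yields
$\Re\scalar{A_\delta v,v}\ge\delta^{-1}(1-\sqrt{y/y'})^2\|v\|_2^2$. Both
coefficients exceed $\lambda'$ for small $\delta$.

(iii) For $v\in D(A^*)$ we have
$\Re\scalar{A_\delta v,v}=\Re\scalar{R_\delta^*A^*v,v}\to\Re\scalar{A^*v,v}$ as
$\delta\to0$. Now use (ii) and let $\lambda'\uparrow\lambda$.
\end{proof}

The next proposition bounds $\scalar{T_tu,u}$ by a constant plus one exponential.
Bounds of this shape characterize super-Poincar\'e inequalities. This fact is due
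to F.-Y.\ Wang, and it is the main tool of \cite{GM}, see
\cite[Proposition 2.1]{GM}. The point here is that one level of \eqref{nash}
suffices if the parameter $q$ may depend on $u$. The argument is in the spirit of
the Markov--Krein theory of moment problems.

\begin{proposition}\label{p-sym}
Let $(T_t)_{t\ge0}$ be symmetric and let $A$ satisfy $N(\eps x,\lambda)$, where
$x,\lambda>0$ and $0<\eps<1$. For every $u$ with $\|u\|_1\le1$ and $\|u\|_2^2=x$
there is $q\in[0,1)$ such that, with $\kappa=\lambda/(1-q)$,
$$
  \scalar{u-T_tu,u}\ge x(1-\eps q)(1-e^{-t\kappa})\quad\text{for all }t>0 .
$$
\end{proposition}

\begin{proof}
Put $y=\eps x$ and
$h(t)=\scalar{T_tu,u}=\|T_{t/2}u\|_2^2=\int_{[0,\infty)}e^{-t\xi}\,\mu(d\xi)$,
where $\mu$ is the spectral measure of $u$. For $t>0$ we apply $N(y,\lambda)$ to
$T_{t/2}u\in D(A)$ and find
$$
  -h'(t)\ge\lambda h(t)\quad\text{whenever }h(t)\ge y .
$$
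So $h$ cannot stay above $y$, and there is $\tau>0$ with $h(\tau)=y$ and
$-h'(\tau)\ge\lambda y$. In particular $\mu(0,\infty)>0$, and $h'<0$ on
$(0,\infty)$.

By the Cauchy--Schwarz inequality, $(h')^2\le hh''$ and $(h'')^2\le h'h'''$. The
first inequality shows that
$$
  \kappa:=\frac{h''(\tau)}{-h'(\tau)}\ge\frac{-h'(\tau)}{h(\tau)}\ge\lambda ,
$$
so that $q:=1-\lambda/\kappa\in[0,1)$. The second shows that $h''/(-h')$ is
non-increasing. Therefore $h''+\kappa h'$ is nonnegative on $(0,\tau)$ and
nonpositive on $(\tau,\infty)$. Thus $h'+\kappa h$ is maximal at $\tau$, and
$$
  h'(t)+\kappa h(t)\le-\lambda y+\kappa y=\kappa qy\quad\text{for all }t>0 .
$$
Integration gives $h(t)\le qy+(x-qy)e^{-t\kappa}$, as claimed.
\end{proof}

In the non-symmetric case there is no spectral measure. We use instead that the
unit ball of $L^1$ is convex.

\begin{proposition}\label{p-res}
Let $A$ satisfy $N(\theta^2x,\lambda)$, where $x,\lambda>0$ and $0<\theta<1$. For
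every $u$ with $\|u\|_1\le1$ and $\|u\|_2^2=x$ there is $q\in[0,1)$ such that,
with $\kappa=\lambda/(1-q)$,
$$
  \Re\scalar{A_tu,u}\ge x(1-\theta q)\,\frac\kappa{1+t\kappa}
  \quad\text{for all }t>0 .
$$
\end{proposition}

\begin{proof}
We work with the real scalar product $(v,w)=x^{-1}\Re\scalar{v,w}$, for which $u$
is a unit vector. Put
$$
  v_t=R_tu,\qquad r(t)=(v_t,u),\qquad d(t)=(Av_t,u)=\frac{1-r(t)}t,\qquad
  w_t=v_t-r(t)u .
$$
Then $r(t)=(v_t,v_t)+t(Av_t,v_t)>0$, and
\begin{equation}\label{split}
  v_t=r(t)u+w_t,\qquad Av_t=d(t)u-t^{-1}w_t,\qquad (w_t,u)=0 .
\end{equation}

\emph{Step 1: $(w_s,w_t)\ge0$ for all $s,t>0$.} The vector
$z=r(t)v_s-r(s)v_t=r(t)w_s-r(s)w_t$ lies in $D(A)$ and is orthogonal to $u$.
Since the semigroup is contractive, \eqref{split} gives
$$
  0\le(Az,z)=r(s)r(t)\Big(\frac1s+\frac1t\Big)(w_s,w_t)
  -\frac{r(t)^2}s(w_s,w_s)-\frac{r(s)^2}t(w_t,w_t),
$$
and the assertion follows.

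\emph{Step 2.} Let $\gamma\in[0,1]$ and $v=\gamma v_s+(1-\gamma)v_t$. Then
$v\in D(A)$ and $\|v\|_1\le1$. By \eqref{split} and Step 1,
$$
  (Av,v)=(Av,u)(v,u)
  -\Big(\frac\gamma s\,w_s+\frac{1-\gamma}t\,w_t,\ \gamma w_s+(1-\gamma)w_t\Big)
  \le(Av,u)(v,u).
$$
If $(v,u)\ge\theta$, then $(v,v)\ge(v,u)^2\ge\theta^2$, and the hypothesis gives
$(Av,v)\ge\lambda(v,u)^2$. Hence $(Av,u)\ge\lambda(v,u)$. In other words,
\begin{equation}\label{chord}
  \gamma d(s)+(1-\gamma)d(t)\ge\lambda\big(\gamma r(s)+(1-\gamma)r(t)\big)
  \quad\text{if }\gamma r(s)+(1-\gamma)r(t)\ge\theta .
\end{equation}

\emph{Step 3.} Define
$$
  \kappa:=\inf\Big\{\frac{d(s)-\lambda\theta}{r(s)-\theta}\::\:
  s>0,\ r(s)>\theta\Big\}.
$$
The set is not empty, because $r(s)\to1$ as $s\to0$. By \eqref{chord} with
$\gamma=1$ we have $\kappa\ge\lambda$. We claim that
\begin{equation}\label{line}
  d(t)\ge\lambda\theta+\kappa\big(r(t)-\theta\big)\quad\text{for all }t>0 .
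\end{equation}
For $r(t)>\theta$ this is the definition of $\kappa$, and for $r(t)=\theta$ it is
\eqref{chord} with $\gamma=0$. If $r(t)<\theta<r(s)$, choose $\gamma\in(0,1)$ with
$\gamma(r(s)-\theta)=(1-\gamma)(\theta-r(t))$. Then \eqref{chord} becomes
$$
  \frac{d(s)-\lambda\theta}{r(s)-\theta}\ge\frac{\lambda\theta-d(t)}{\theta-r(t)},
$$
and the infimum over $s$ gives \eqref{line}.

Finally, put $q=1-\lambda/\kappa$ and insert $r(t)=1-td(t)$ into \eqref{line}.
The result is $(1+t\kappa)d(t)\ge\kappa(1-\theta q)$.
\end{proof}

\section{Proof of the main theorems}\label{section3}

We begin with two observations that serve for both Theorems \ref{th1} and
\ref{th2}.

First, it suffices to bound $\Re\scalar{f(A)u,u}$ from below, with $\lambda$ in
place of $B(\eps x)$, in the following situation:
\begin{equation}\label{reduced}
  u\in D(A),\quad\|u\|_1\le1,\quad\|u\|_2^2=x>0,\quad
  A\text{ satisfies }N(\eps x,\lambda),\quad\lambda>0 .
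\end{equation}
Indeed, let $u\in D(f(A))$, $\|u\|_1=1$, $x=\|u\|_2^2$ and $\lambda=B(\eps x)$.
The functions $u_\delta=R_\delta u$ lie in $D(A)$ and satisfy
$\|u_\delta\|_1\le1$. As $\delta\to0$, we have $u_\delta\to u$ and
$f(A)u_\delta=R_\delta f(A)u\to f(A)u$ in $L^2$. We apply the estimate to
$u_\delta$ with the same $\lambda$ and with
$\eps_\delta=\eps x/\|u_\delta\|_2^2$, and pass to the limit by Lemma
\ref{l-feps}(ii). The case $\lambda=0$ is trivial, since
$\Re\scalar{f(A)u_\delta,u_\delta}\ge f(0)\|u_\delta\|_2^2$ by \eqref{phillips}.

Second, let $u$ be as in \eqref{reduced}, $p\in[0,1)$ and $\kappa>0$. If
\begin{equation}\label{hyp-T}
  \Re\scalar{u-T_su,u}\ge x(1-p)(1-e^{-s\kappa})\quad\text{for all }s>0,
\end{equation}
then $\Re\scalar{Au,u}\ge x(1-p)\kappa$, as we see by letting $s\to0$. So
\eqref{phillips} yields
\begin{equation}\label{concl}
  \Re\scalar{f(A)u,u}\ge x\big(pf(0)+(1-p)f(\kappa)\big).
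\end{equation}
For complete $f$, \eqref{complete} shows in the same way that \eqref{concl}
follows from
\begin{equation}\label{hyp-R}
  \Re\scalar{A_tu,u}\ge x(1-p)\frac\kappa{1+t\kappa}\quad\text{for all }t>0 .
\end{equation}

\begin{proof}[\upshape\bfseries Proof of Theorem \ref{th1}]
Assume \eqref{reduced}. Proposition \ref{p-sym} gives \eqref{hyp-T} with
$p=\eps q$ and $\kappa=\lambda/(1-q)$ for some $q\in[0,1)$. By \eqref{concl} and
\eqref{feps},
\begin{equation}\label{sym-level}
  \scalar{f(A)u,u}\ge xf_\eps(\lambda).
\end{equation}
This proves \eqref{th1-eq}.

To prove optimality, fix $q\in(0,1)$. Let $X=\{1,2\}$ with $m(\{1\})=1/x$ and
$m(X)=1/(\eps qx)$. Let $Pv=m(X)^{-1}\int v\,dm$ be the orthogonal projection onto
the constants, and let
$$
  A=\frac\lambda{1-q}\,(\id-P).
$$
The corresponding semigroup is symmetric and Markov. If $\|v\|_1=1$, then
$\|Pv\|_2^2\le\eps qx$. Hence \eqref{nash} holds with
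$$
  B(z)=\frac\lambda{1-q}\Big(1-\frac{\eps qx}z\Big)_+,
  \qquad\text{and}\qquad B(\eps x)=\lambda .
$$
The function $u=x\I_{\{1\}}$ has $\|u\|_1=1$, $\|u\|_2^2=x$ and
$\|Pu\|_2^2=\eps qx$. Therefore
$$
  \scalar{f(A)u,u}
  =x\Big\{\eps q\,f(0)+(1-\eps q)f\Big(\frac\lambda{1-q}\Big)\Big\}.
$$
The infimum of the right-hand side over $q\in(0,1)$ is $xf_\eps(\lambda)$.
\end{proof}

\begin{proof}[\upshape\bfseries Proof of Theorem \ref{th2}]
Again we assume \eqref{reduced}.

(i) By Lemma \ref{l-level}(i),
$$
  \Re\scalar{T_su,u}\le\|T_su\|_2\|u\|_2\le x\max\{\sqrt\eps,e^{-\lambda s}\}.
$$
If the adjoint semigroup is $L^1$-contractive, we can apply Lemma
\ref{l-level}(i) to it as well, using Lemma \ref{l-level}(iii) and letting
$y'\downarrow\eps x$. This gives
$$
  \Re\scalar{T_su,u}\le\|T_{s/2}u\|_2\|T^*_{s/2}u\|_2
  \le x\max\{\eps,e^{-\lambda s}\}.
$$
In both cases the concavity of $s\mapsto1-e^{-s}$ implies
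$$
  \Re\scalar{u-T_su,u}\ge x\min\{1-\theta,1-e^{-\lambda s}\}
  \ge x(1-\theta)\big(1-e^{-\lambda s/(1-\theta)}\big).
$$
This is \eqref{hyp-T} with $p=\theta$ and $\kappa=\lambda/(1-\theta)$, and
\eqref{th2-i} follows from \eqref{concl}.

(ii) For $\theta=\sqrt\eps$, Proposition \ref{p-res} gives \eqref{hyp-R} with
$p=\theta q$ and $\kappa=\lambda/(1-q)$. So \eqref{th2-ii} follows from
\eqref{concl}.

Now let the adjoint semigroup be $L^1$-contractive. The idea is to use
$\Re f(A)\ge f(\Re A)$, which is known for accretive matrices
\cite[Proposition 7.1]{BKS}. As $A$ may be unbounded, we prove the version that we
need. Put
$$
  S_\delta=\tfrac12(A_\delta+A_\delta^*)=\delta^{-1}(\id-K_\delta),\qquad
  K_\delta=\tfrac12(R_\delta+R_\delta^*).
$$
The operator $K_\delta$ is symmetric and contractive in $L^2$ and $L^1$. Hence so
is $e^{-tS_\delta}=e^{-t/\delta}e^{tK_\delta/\delta}$. Let $\eps<\eps'<1$ and
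$0<\lambda'<\lambda$. By Lemma \ref{l-level}(ii), $S_\delta$ satisfies
$N(\eps'x,\lambda')$ for small $\delta$, and \eqref{sym-level} gives
$\scalar{f(S_\delta)u,u}\ge xf_{\eps'}(\lambda')$.

For $t>0$ we have $A_{t+\delta}=A_\delta(1+tA_\delta)^{-1}$. Using \eqref{yosida}
for $A_\delta$ in place of $A$, we find
$$
  \Re\scalar{A_{t+\delta}u,u}
  \ge\min_{w\in L^2}\big\{\scalar{S_\delta w,w}+t^{-1}\|u-w\|_2^2\big\}
  =\scalar{S_\delta(1+tS_\delta)^{-1}u,u};
$$
the minimum is attained at $w=(1+tS_\delta)^{-1}u$. For $t=0$ the two outer terms
are equal. Integrating, we get from \eqref{complete}
$$
  ax+\int_{[0,\infty)}\Re\scalar{A_{t+\delta}u,u}\,\sigma(dt)
  \ge\scalar{f(S_\delta)u,u}\ge xf_{\eps'}(\lambda').
$$
Since $\|A_{t+\delta}u\|_2\le\min\{\|Au\|_2,2\|u\|_2/t\}$, the left-hand side
tends to $\Re\scalar{f(A)u,u}$ as $\delta\to0$, by dominated convergence. It
remains to let $\lambda'\uparrow\lambda$ and then $\eps'\downarrow\eps$.
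\end{proof}

\begin{proof}[\upshape\bfseries Proof of Theorem \ref{th3}]
For affine $f$, \eqref{th3-eq} holds with $\eps=1$. Conversely, \eqref{th3-eq}
with $\eps=1$ implies \eqref{th3-eq} for all $\eps<1$. So we need only consider
$\eps<1$. Part (i) then follows from Theorem \ref{th1} and Lemma
\ref{l-feps}(iii). Sufficiency in (ii) follows from Theorem \ref{th2}(ii) and the
same lemma.

To prove necessity in (ii), put $\theta=\sqrt\eps$ and let $\delta\in(0,1)$ be
small. Take $X=\{1,2\}$ with $m(\{1\})=1$ and $m(\{2\})=\delta^{-3}$. In the
coordinates $p_i=m(\{i\})v(i)$,
$$
  \|v\|_1=|p_1|+|p_2|,\qquad\|v\|_2^2=|p_1|^2+\delta^3|p_2|^2 .
$$
Let $C$ be the operator which acts on the column $(p_1,p_2)^\top$ by the matrix
$$
  \begin{pmatrix}1&-\delta^2\\-1&\delta\end{pmatrix}.
$$
The off-diagonal entries are negative and the column sums are nonnegative, so
$e^{-tC}$ is positive and $L^1$-contractive. It is contractive in $L^2$, because
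$$
  \Re\scalar{Cv,v}=|p_1|^2-(\delta^2+\delta^3)\Re(p_1\bar p_2)+\delta^4|p_2|^2\ge0 .
$$
Suppose that $\|v\|_1=1$ and $\|v\|_2^2\ge\eps$. Then
$|p_1|^2\ge\theta^2-\delta^3$, so that $s:=|p_2/p_1|\le\theta^{-1}-1+O(\delta^3)$.
Consequently
$$
  \frac{\Re\scalar{Cv,v}}{\|v\|_2^2}
  \ge\frac{1-(\delta^2+\delta^3)s}{1+\delta^3s^2}
  \ge1-(\theta^{-1}-1)\delta^2-K\delta^3=:b_\delta ,
$$
where $K$ depends only on $\theta$. For any $\lambda>0$, the operator
$A=\lambda C$ therefore satisfies \eqref{nash} with
$B=\lambda b_\delta\I_{[\eps,\infty)}$.

Take $u=\I_{\{1\}}$, so that $\|u\|_1=\|u\|_2=1$. The left-hand side of
\eqref{th3-eq} is
$$
  f(\lambda b_\delta)
  =f(\lambda)-\delta^2(\theta^{-1}-1)\lambda f'(\lambda)+o(\delta^2).
$$
The eigenvalues of $C$ solve $(\xi-1)(\xi-\delta)=\delta^2$. They are
$\xi_+=1+\delta^2+O(\delta^3)$ and $\xi_-\in(0,\delta)$. The right-hand side of
\eqref{th3-eq} is the upper left entry of $f(\lambda C)$. With
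$\omega=(\xi_+-1)/(\xi_+-\xi_-)=\delta^2+O(\delta^3)$, this entry equals
$$
  (1-\omega)f(\lambda\xi_+)+\omega f(\lambda\xi_-)
  =f(\lambda)+\delta^2\big(\lambda f'(\lambda)-f(\lambda)+f(0)\big)+o(\delta^2).
$$
Comparing the coefficients of $\delta^2$, we see that \eqref{th3-eq} forces
$\theta(f(\lambda)-f(0))\le\lambda f'(\lambda)$. Since $\lambda$ was arbitrary,
$\theta\le\iota(f)$.
\end{proof}

\begin{example}\label{example}
We show that \eqref{th2-ii} can fail if $f$ is not complete. This happens for
$\eps=4/9$, with either $\theta=\eps$ or $\theta=\sqrt\eps$, and with an
$L^1$-contractive adjoint.

Let $L$ be large, let $X=\mathbb R/L\mathbb Z$ carry Lebesgue measure, and let
$I=(0,1)$. Let $P$ be the projection that averages over $I$ and over
$X\setminus I$. For $n\in\mathbb N$ put
$$
  c=1+\frac1{3L},\quad\tau=\sqrt L,\quad S=c\,\I_I+L^2(\id-P),\quad
  A=S+\frac{nL}\tau\,\frac d{dz},
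$$
with $D(A)=H^1(X)$. By Trotter's formula, $T_t$ and $T_t^*$ are contractive in
$L^2$ and $L^1$. Moreover, $\Re\scalar{Av,v}=\scalar{Sv,v}$.

Let $\|v\|_1=1$ and $\|v\|_2^2\ge4/9$, and write $\zeta=|\int_Iv\,dz|$ and
$D=\|v-Pv\|_2^2$. Then $\|v\|_2^2\le\zeta^2+(1-\zeta)^2/(L-1)+D$, and so
$$
  \scalar{Sv,v}-\|v\|_2^2\ge\frac{\zeta^2}{3L}-\frac{(1-\zeta)^2}{L-1}+(L^2-1)D .
$$
For large $L$ this is nonnegative. That is clear if $D\ge1/L$. Otherwise
$\zeta\ge2/3-O(1/L)$, whence $(1-\zeta)^2\le(1/4+O(1/L))\zeta^2$. Thus
\eqref{nash} holds with $B=\I_{[4/9,\infty)}$ for all $n$.

Let $f(\lambda)=\lambda+\frac12(1-e^{-\tau\lambda})$. For $\theta\le2/3$ we have
$\theta f(1)\le1$, and therefore
$$
  (1-\theta q)f\Big(\frac1{1-q}\Big)
  \ge(1-\theta q)\Big(f(1)+\frac q{1-q}\Big)\ge f(1).
$$
Take $0\le u\in C_c^\infty(I)$ with $\|u\|_1=1$. Then $\|u\|_2\ge1$, so the
left-hand side of \eqref{th2-ii} is at least
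$f_\theta(1)=f(1)=\frac32-\frac12e^{-\sqrt L}$.

Let $\bar S$ be the average of the conjugates of $S$ by all translations of $X$.
In time $\tau/n$ the drift makes one full turn, and the Dyson--Phillips series
gives $T_{\tau/n}=\id-\frac\tau n\bar S+O(n^{-2})$ in operator norm. Hence
$T_\tau\to e^{-\tau\bar S}$ as $n\to\infty$. The operator $\bar S$ is self-adjoint
and $\bar S1=c/L$, so $\scalar{e^{-\tau\bar S}u,u}\ge e^{-c\tau/L}/L$. Letting
first $n\to\infty$ and then $u\to\I_I$ in $L^2$, we find that the right-hand side
of \eqref{th2-ii} tends to a limit which is at most
$$
  c+\frac12-\frac{e^{-c\tau/L}}{2L}=\frac32-\frac1{6L}+o\Big(\frac1L\Big).
$$
For large $L$ this contradicts \eqref{th2-ii}.
\end{example}

\begin{remark}
(i) The rates in our examples vanish near $0$, whereas \cite{SW} assumes $B>0$.
This makes no difference: replace $A$ by $A+\gamma$ and $B$ by $\max\{B,\gamma\}$
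with a small $\gamma>0$. On a two-point space $\|v\|_2/\|v\|_1$ is bounded, so we
can also arrange that $B(z)\to\infty$ as $z\to\infty$, as assumed in \cite{BM}.

(ii) Proposition \ref{p-sym} uses \eqref{nash} only along the orbit of $u$, and in
the symmetric case \eqref{hyp-T} implies \eqref{concl} for all $u\in D(f(A))$ by
the spectral theorem. As in \cite[Remark 8]{SW}, we may therefore replace
$\|u\|_1^2$ in \eqref{nash} and \eqref{th1-eq} by any functional
$\Phi:L^2\to[0,\infty]$ such that $\Phi(cu)=c^2\Phi(u)$ for $c>0$,
$\Phi(T_tu)\le\Phi(u)$, and $\Phi(u)>0$ for $u\ne0$.
\end{remark}

\section{Applications}\label{section4}

\subsection{Fractional powers}
For $\alpha,\eps\in(0,1)$ set
$$
  k_\alpha(\eps)=
  \begin{cases}
    1,&\eps\le\alpha,\\[\smallskipamount]
    \Big(\dfrac\eps\alpha\Big)^\alpha
    \Big(\dfrac{1-\eps}{1-\alpha}\Big)^{1-\alpha},&\eps\ge\alpha .
  \end{cases}
$$

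\begin{proposition}
Let $0<\alpha<1$ and $c_1,c_2>0$. The inequality
\begin{equation}\label{frac}
  c_1\|u\|_2^2\,B(c_2\|u\|_2^2)^\alpha\le\Re\scalar{A^\alpha u,u},
  \quad u\in D(A^\alpha),\ \|u\|_1=1,
\end{equation}
follows from \eqref{nash} for all symmetric semigroups and all $B$ if, and only
if, $c_2<1$ and $c_1\le k_\alpha(c_2)$. The same is true for the class of
semigroups with $L^1$-contractive adjoint. For arbitrary semigroups,
\eqref{frac} follows from \eqref{nash} if $c_2<1$ and
$c_1\le k_\alpha(\sqrt{c_2})$.
\end{proposition}

\begin{proof}
The minimum of $(1-\eps q)(1-q)^{-\alpha}$ over $[0,1)$ is attained at
$q=(\eps-\alpha)_+/(\eps(1-\alpha))$, and it equals $k_\alpha(\eps)$. Thus
$f_\eps=k_\alpha(\eps)f$ for the complete Bernstein function
$f(\lambda)=\lambda^\alpha$. For $c_2<1$ the assertions are now contained in
Theorems \ref{th1} and \ref{th2}. If \eqref{frac} were always true for some
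$c_2\ge1$, it would be true with the same $c_1$ for all $c_2<1$. This is
impossible, since $k_\alpha(\eps)\to0$ as $\eps\to1$.
\end{proof}

For instance, in the symmetric case $A^{1/2}$ has the rate $\sqrt{B(x/2)}$. This
is twice the rate given by \eqref{sw}.

\subsection{Subordinate super-Poincar\'e inequalities}
For fixed $\kappa>0$ and $\beta\ge0$, the inequality
\begin{equation}\label{super}
  \|u\|_2^2\le\kappa^{-1}\Re\scalar{Au,u}+\beta\|u\|_1^2,
  \quad u\in D(A)\cap L^1,
\end{equation}
is \eqref{nash} with $B(z)=\kappa(1-\beta/z)_+$. Gentil and Maheux
\cite[Theorem 1.1]{GM} showed for symmetric semigroups that it passes to $f(A)$,
with $f(\kappa)$ in place of $\kappa$.

For complete $f$ this is contained in Theorem \ref{th1}. To see it, we may assume
that $f(0)=0$, that $f$ is not linear, and that $\|u\|_1=1$ and
$x=\|u\|_2^2>\beta$. The function $\psi(\xi)=\xi/f(\xi)$ is a complete Bernstein
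function \cite[Proposition 7.1]{SSV}, hence concave, and $0<\psi'<1/f$. Put
$c=(x-\beta)f(\kappa)$ and $y=x-c\psi'(\kappa)\in(\beta,x)$. The tangent to $\psi$
at $\kappa$ gives
$$
  c\,\psi(\xi)\le\kappa(x-\beta)+(x-y)(\xi-\kappa)=yB(y)+(x-y)\xi,\quad\xi>0 .
$$
For $\xi=B(y)/(1-q)$ this reads $c\le(x-qy)f(\xi)$. Hence
$c\le xf_{y/x}(B(y))\le\scalar{f(A)u,u}$, as required.

Theorem \ref{th3} gives a version without symmetry.

\begin{proposition}
Assume \eqref{super}, and let $f$ be a non-constant complete Bernstein function
with $\iota(f)>0$. Then
$$
  \|u\|_2^2\le\frac1{f(\kappa)}\Re\scalar{f(A)u,u}
  +\frac\beta{\iota(f)^2}\|u\|_1^2,\quad u\in D(f(A))\cap L^1 .
$$
\end{proposition}

\begin{proof}
Apply Theorem \ref{th3}(ii) with $\eps=\iota(f)^2$ and
$B(z)=\kappa(1-\beta/z)_+$. By the concavity of $f$ we have
$xf(B(\eps x))\ge(x-\beta/\eps)f(\kappa)$.
\end{proof}

\subsection{On-diagonal estimates}
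In the notation of the next proposition, \cite[Proposition 12]{SW} bounds
$\|T_t^f\|_{1\to\infty}$ by $2\eta^{-1}(t/2)$. If $\iota(f)>0$, the time need not
be rescaled. This matters when $\eta^{-1}$ is of exponential type, because the
constant in the exponent is then improved.

\begin{proposition}
Let $(T_t)_{t\ge0}$ be symmetric, and assume \eqref{nash} with $B>0$. Let $f$ be a
non-constant Bernstein function with $\iota=\iota(f)>0$, and suppose that
$$
  \eta(r):=\int_r^\infty\frac{dz}{z\,f(B(z))}<\infty\quad\text{for all }r>0 .
$$
Then $\|T_t^f\|_{1\to\infty}\le\iota^{-1}\eta^{-1}(t)$ for all $t>0$.
\end{proposition}

\begin{proof}
We follow Nash's argument, in the form given in \cite{Co}. Note that $\eta$ is a
decreasing bijection of $(0,\infty)$. Let $u\in L^2$, $\|u\|_1=1$ and
$h(t)=\|T^f_{t/2}u\|_2^2$. Since $T_t^f$ is $L^1$-contractive, Theorem
\ref{th3}(i) gives $h'\le-h\,f(B(\iota h))$. Hence $\eta(\iota h(t))\ge t$. By
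symmetry,
$\|T^f_t\|_{1\to\infty}\le\|T^f_{t/2}\|_{1\to2}^2\le\iota^{-1}\eta^{-1}(t)$.
\end{proof}

\end{document}
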